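\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Leb}{\mathcal{L}^{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oap}{o_{\mathrm{ap}}}
\newcommand{\Oap}{O_{\mathrm{ap}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The $C^m$ Lusin Property for Horizontal Curves]{A Characterization of the $C^m$ Lusin Property for Horizontal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give pointwise conditions which are necessary and sufficient for a measurable curve in a step two sub-Riemannian manifold to agree with a $C^m$ horizontal curve off a set of small measure. This strengthens a theorem of Capolli, Pinamonti and Speight, who found a sufficient condition in the first Heisenberg group. In higher step our conditions remain necessary, and they are sufficient under an algebraic assumption on the Taylor polynomials of the curve. Some assumption is needed: we construct a pliable Carnot group of step three which contains, for every $m\geq 2$, a $C^{m-1,1}$ horizontal curve with no $C^m$ horizontal Lusin approximation.
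\end{abstract}

\maketitle

\section{Introduction}

A map has the $m$-Lusin property if it can be made $C^m$ by changing it on a set of arbitrarily small measure. In Euclidean space this property can be recognized one point at a time. Liu and Tai \cite{LT94} proved that it is equivalent to approximate differentiability of order $m$ almost everywhere, and that a Taylor remainder of size $O(|y-x|^m)$ is already enough (Theorem \ref{LT}). We study the corresponding question when the approximating curve must be horizontal, that is, tangent to a given bracket generating distribution.

For $m=1$ much is known. Every horizontal curve has the $1$-Lusin property in Heisenberg groups \cite{S16}, in step two Carnot groups \cite{LS16}, in the pliable groups of Juillet and Sigalotti \cite{JS17}, and in step two sub-Riemannian manifolds \cite{SS18}. This fails in the Engel group \cite{S16} and in free groups of step at least three \cite{SZ26a,SZ26b}; see also \cite{SZ25}.

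For $m\geq 2$, Capolli, Pinamonti and Speight \cite{CPS21} proved that a horizontal curve in the Heisenberg group $\bbH^1$ has the $m$-Lusin property if its horizontal velocity is $m-1$ times $L^1$ differentiable almost everywhere. They also showed that approximate differentiability is not enough. Their proof uses the Whitney extension theorem of \cite{PSZ19}. An extension theorem in free step two groups was later obtained by Shibahara \cite{Shi23}, and $C^{m,\omega}$ and $C^\infty$ Lusin theorems in $\bbH^1$ by Pinamonti, Speight and Zimmerman \cite{PSZ24}. The hypothesis of \cite{CPS21} is not necessary (Remark \ref{strict}). To our knowledge no characterization was available for $m\geq2$, even in $\bbH^1$.

Our first main result, Theorem \ref{main}, provides one. Let $P$ be a horizontal curve with polynomial horizontal velocity and $P(x)=\Gamma(x)$. Let $\rho_P(y,\Gamma(y))$ be the least amount, in $L^1$ norm, by which that velocity must be changed between times $x$ and $y$ in order to arrive at $\Gamma(y)$. In any step two manifold, a measurable curve $\Gamma$ has the $m$-Lusin property if and only if for almost every $x$ there is such a $P$ with
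\[
\operatorname*{ap\,lim}_{y\to x}\frac{\rho_P(y,\Gamma(y))}{|y-x|^m}=0.
\]
It is equivalent to ask only that the approximate upper limit be finite. The theorem of \cite{CPS21} is the special case in which $\Gamma$ itself is used to estimate $\rho_P$. The same characterization holds for medium fat distributions. For an arbitrary bracket generating distribution the condition is necessary, and it is sufficient when the curves $P$ are balanced (Definition \ref{balanced}). In every Carnot group a generic $P$ is balanced once $m$ is large.

In step two Carnot groups the condition becomes an explicit Taylor estimate (Theorem \ref{groups}). We also determine how much ordinary approximate differentiability is needed in step two. If the approximate derivative is horizontal, order $2m$ suffices and order $2m-1$ does not. The case $m=\infty$ is characterized as well (Theorem \ref{twom}).

Since pliability suffices when $m=1$, one might expect these results to hold in all pliable groups. Our second main result, Theorem \ref{counter}, shows that this is false for every $m\geq2$, already in step three and for $C^{m-1,1}$ horizontal curves. Thus two is the largest step in which either our characterization or the theorem of \cite{CPS21} holds without restriction. We do not classify all the spaces of higher step in which they hold.

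The proofs draw on several earlier ideas. The density argument in Lemma \ref{uniform} is modelled on \cite{LT94,CPS21}. Filling gaps by means of a blow-up follows the treatment of $m=1$ in \cite{JS17,SS18}. Weighted brackets and graded approximation along a trajectory come from control theory \cite{Sus87,BS90}, and Lemma \ref{coordinates} is the usual construction of privileged coordinates \cite{Her91,Bel96}. Here the weights are chosen according to $m$. The counterexample combines a Cantor type construction, as in \cite{S16,CPS21}, with an interpolation inequality of the kind used by Beauchard and Marbach \cite{BM18} to obstruct controllability.

Section \ref{prelim} contains definitions and background, and Section \ref{facts} explains how to glue horizontal curves. Theorem \ref{main} is proved in Section \ref{sectionmain} and applied to step two in Section \ref{sectiontwo}. The counterexample is given in Section \ref{sectioncounter}.

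\section{Preliminaries}\label{prelim}

\subsection{Horizontal Curves}

Let $\Omega\subset\bbR^n$ be open and connected, and let $\pi\colon\bbR^n\to\bbR^d$ be the projection onto the first $d$ coordinates. Fix vector fields
\begin{equation}\label{frame}
X_i=\partial_i+\sum_{j>d}a_{ij}\partial_j,\qquad 1\leq i\leq d,\quad a_{ij}\in C^\infty(\Omega),
\end{equation}
and write $X_v=\sum v_iX_i$ for $v\in\bbR^d$. A \emph{commutator of length $l\geq1$} is an iterated Lie bracket of $l$ of these fields, with repetitions allowed. We always assume that the commutators span $\bbR^n$ at every point. Every Carnot group has this form in exponential coordinates. Every bracket generating subbundle of a tangent bundle has this form locally, which is all we need (Remark \ref{manifolds}).

The structure has \emph{step two} if commutators of length at most two span at every point. It is \emph{medium fat} \cite{AS99} if, for each $v\neq0$, the fields $X_i$, $[X_i,X_j]$, $[X_v,[X_i,X_j]]$ span at every point. Step two structures are medium fat.

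An absolutely continuous curve $\sigma$ in $\Omega$ is \emph{horizontal} if $\sigma'=X_u(\sigma)$ almost everywhere, where $u=(\pi\sigma)'$ is its \emph{horizontal velocity}. If $u\in C^{m-1}$, this equation gives $\sigma\in C^m$. By the Chow--Rashevskii theorem, any two points can be joined by finitely many integral arcs of the fields $\pm X_i$. The distance $d_c(q,q')$ is the infimum of $\int|u|$ over horizontal curves from $q$ to $q'$. In step two we have, locally,
\begin{equation}\label{holder}
d_c(q,q')\leq C|q-q'|^{1/2}.
\end{equation}
For these facts and the following commutator formula, see \cite[Chapter 2]{Mon02}. The formula is usually stated with piecewise constant controls, which can be made smooth by a change of time.

\begin{lemma}\label{commutator}
Let $Y$ be an iterated bracket of length $l$ of smooth fields $Z_1,\dots,Z_d$. There are $v^{\pm}\in C_c^\infty((0,1),\bbR^d)$ such that the time one map of $\zeta'=\alpha\sum_iv_i^{\pm}Z_i(\zeta)$ equals $\zeta\pm\alpha^lY(\zeta)+O(\alpha^{l+1})$ as $\alpha\downarrow0$, locally uniformly in $\zeta$.
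\end{lemma}

\subsection{Approximate Differentiability and the Lusin Property}

Throughout, $E\subset\bbR$ is measurable, and $m$ is a positive integer unless $m=\infty$ is explicitly allowed. We write $[x,y]$ for the interval between $x$ and $y$ in either order, and $\|w\|_{C^k}=\max_{j\leq k}\sup|w^{(j)}|$. We will often use the following consequence of Rolle's theorem: if the zeros of a $C^k$ function accumulate at $x$, then its derivatives of order at most $k$ vanish at $x$.

We write $F(y)=\oap(|y-x|^k)$ if $F(y)=o(|y-x|^k)$ as $y\to x$ within some measurable set of density one at $x$, and define $\Oap$ in the same way. A map $F$ is \emph{$k$ times approximately differentiable} at $x$ if $F(y)-Q(y)=\oap(|y-x|^k)$ for a polynomial $Q$ of degree at most $k$. It is \emph{$k$ times $L^1$ differentiable} at $x$ if the stronger condition $\int_{x-r}^{x+r}|F-Q|=o(r^{k+1})$ holds.

\begin{theorem}[Liu and Tai \cite{LT94}]\label{LT}
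For measurable $\Gamma\colon E\to\bbR^n$ the following are equivalent.
\begin{enumerate}
\item For each $\eps>0$ there is $c\in C^m(\bbR,\bbR^n)$ with $\Leb(\{x\in E:c(x)\neq\Gamma(x)\})<\eps$.
\item $\Gamma$ is $m$ times approximately differentiable almost everywhere.
\item For almost every $x\in E$ there is a polynomial $Q$ of degree at most $m-1$ with $\Gamma(y)-Q(y)=\Oap(|y-x|^m)$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $1\leq m\leq\infty$. A measurable map $\Gamma\colon E\to\Omega$ has the \emph{$m$-Lusin property} if for each $\eps>0$ there is a $C^m$ horizontal curve $\sigma\colon\bbR\to\Omega$ with $\Leb(\{x\in E:\sigma(x)\neq\Gamma(x)\})<\eps$.
\end{definition}

\subsection{Horizontal Polynomials and Weighted Brackets}\label{weights}

A \emph{horizontal polynomial} at $(x,p)$ is a horizontal curve $P$, defined near $x$, such that $P(x)=p$ and $\pi P$ is a polynomial of degree at most $m$. Put $\bar u=(\pi P)'$ and
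\[
\rho_P(y,q)=\inf\Big\{\int_{[x,y]}|(\pi\sigma)'-\bar u| : \sigma\text{ horizontal},\ \sigma(x)=p,\ \sigma(y)=q\Big\}.
\]
By Gronwall's inequality, if $|y-x|$ and $\rho_P(y,q)$ are small then
\begin{equation}\label{rhoeuclid}
|q-P(y)|\leq C\rho_P(y,q).
\end{equation}
We may run a competitor $\sigma$ slightly faster and use the time saved to go from $q$ to another point $q'$. As the time saved tends to zero, this gives
\begin{equation}\label{triangle}
\rho_P(y,q')\leq\rho_P(y,q)+d_c(q,q').
\end{equation}

We next define a gauge which involves no infimum. Let $\Phi_t$ be the local flow of $X_{\bar u(t)}$ with $\Phi_x=\mathrm{id}$, so that $\Phi_t(p)=P(t)$. For a vector field $Y$ set
\[
Y^{(k)}=\partial_t^k\big|_{t=x}\Phi_t^*Y=(\partial_t+\operatorname{ad}X_{\bar u(t)})^kY\big|_{t=x}.
\]
A \emph{weighted bracket} is an iterated Lie bracket of fields $X_{i_1}^{(k_1)},\dots,X_{i_l}^{(k_l)}$, where $l\geq1$. Its \emph{weight} is
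\[
(lm+k,\,l)\in\mathbb{Z}^2,\qquad k=k_1+\dots+k_l.
\]
We order $\mathbb{Z}^2$ lexicographically. Weights add when brackets are taken, and only finitely many weighted brackets lie below a given weight. Selecting in order of increasing weight, we obtain weighted brackets $B_1,\dots,B_n$, of weights $\omega_a=(j_a,l_a)$, such that the vectors $B_a(p)$ form a basis and
\begin{equation}\label{adapted}
W(p)\in\operatorname{span}\{B_a(p):\omega_a\leq\nu\}\quad\text{for every weighted bracket $W$ of weight $\nu$}.
\end{equation}
Any such choice may be used in what follows. Let $z=(z_1,\dots,z_n)$ be the coordinates near $p$ inverse to $z\mapsto e^{z_1B_1}\circ\dots\circ e^{z_nB_n}(p)$. Define
\[
N_P(y,q)=\max_a\,|z_a(\Phi_y^{-1}(q))|^{1/j_a},
\]
with value $\infty$ where the right side is undefined.

If $Y$ is a commutator of length $l$, the Leibniz rule shows that $Y^{(k)}$ is a linear combination of weighted brackets of weight $(lm+k,l)$. We give $Y^{(k)}$ this weight and call it a \emph{differentiated commutator}.

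\begin{definition}\label{balanced}
$P$ is \emph{balanced} if the value at $p$ of each weighted bracket is a linear combination of the values at $p$ of differentiated commutators of equal or smaller weight.
\end{definition}

\begin{lemma}\label{examples}
$P$ is balanced if it is constant, or if the vectors
\begin{equation}\label{span}
X_i^{(k)}(p)\quad(0\leq k\leq m+1),\qquad [X_i,X_j]^{(k)}(p)\quad(k=0,1)
\end{equation}
span $\bbR^n$. In particular, every $P$ is balanced in step two, and every $P$ with $P'(x)\neq0$ is balanced in a medium fat structure.
\end{lemma}

\begin{proof}
A weighted bracket with $l=1$ or $k=0$ is itself a differentiated commutator. The others vanish if $P$ is constant. In any case they have weight at least $(2m+1,2)$, while the fields in \eqref{span} have weight at most $(2m+1,2)$.
\end{proof}

\begin{remark}
In a Carnot group with first layer $V_1$, the spaces $\operatorname{Ad}_gV_1$ span an ideal containing $V_1$, hence the whole Lie algebra. Finitely many $g$ suffice. Take a horizontal curve from the identity through these points and approximate its velocity in $L^1$ by a polynomial. For the resulting $P$, the fields $\Phi_t^*X_i=\operatorname{Ad}_{P(t)}X_i$ are polynomial in $t$ and span as $t$ varies. So for all large $m$, the vectors \eqref{span} span whenever the coefficients of $\bar u$ lie outside a proper algebraic set.
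\end{remark}

\section{Facts about Gluing Horizontal Curves}\label{facts}

In this section $1\leq m\leq\infty$ and $\Gamma\colon E\to\Omega$ is measurable. Approximate differentiability of order $\infty$ means approximate differentiability of every finite order.

\begin{lemma}\label{local}
$\Gamma$ has the $m$-Lusin property if and only if there are countably many $C^m$ horizontal curves $\sigma_j$, defined on intervals $I_j$, such that the sets $E_j=\{x\in E\cap I_j:\sigma_j(x)=\Gamma(x)\}$ cover almost all of $E$.
\end{lemma}

\begin{proof}
Necessity is clear. For the converse fix $\eps>0$ and $k\in\mathbb{Z}$, and put $\eta=\eps2^{-|k|-3}$. Consider the closed intervals $J\subset(k,k+1)$ such that, for some $j$, we have $J\subset\operatorname{int}I_j$ and $\Leb(J\setminus E_j)<\eta\Leb(J)$. They form a Vitali cover of almost all of $E\cap(k,k+1)$. Choose finitely many disjoint ones which cover this set up to measure $\eta$. Doing so for all $k$ gives a locally finite family of disjoint intervals. The corresponding curves agree with $\Gamma$ outside a subset of $E$ of measure less than $\eps$.

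It remains to join these curves. Compose each $\sigma_j$ with a smooth change of time which is the identity on $J$ and locally constant outside a slightly larger interval. Then join the resulting resting points by finitely many integral arcs of the fields $\pm X_i$, each parametrized to be constant near its ends.
\end{proof}

In particular, to prove the $m$-Lusin property we may split $E$ into countably many measurable sets and discard a null set.

\begin{remark}\label{manifolds}
The proof also works on a connected manifold with a bracket generating subbundle. Cover the manifold by countably many connected charts $U$ with frames of the form \eqref{frame}. Then $\Gamma$ has the $m$-Lusin property exactly when each restriction $\Gamma\colon\Gamma^{-1}(U)\to U$ does. Our results therefore apply on manifolds, with the pointwise conditions read in these charts.
\end{remark}

A \emph{$C^m$ piece} of $\Gamma$ is a pair $(K,c)$, with $K\subset E$ compact and $c\in C^m(\bbR,\bbR^n)$, such that
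\[
c=\Gamma\quad\text{and}\quad c'=X_u(c)\quad\text{on }K,\qquad\text{where }u=(\pi c)'.
\]

\begin{lemma}\label{pieces}
Suppose that almost everywhere $\Gamma$ is $m$ times approximately differentiable with horizontal approximate derivative. Then almost all of $E$ is covered by the sets $K$ of countably many $C^m$ pieces.
\end{lemma}

\begin{proof}
For finite $m$ use Theorem \ref{LT} and inner regularity, noting that $c'$ is the approximate derivative of $\Gamma$ at density points of $\{c=\Gamma\}$. For $m=\infty$, choose $c_k\in C^k$ equal to $\Gamma$ outside a set of measure $\eps2^{-k}$, and let $A=\bigcap_k\{c_k=\Gamma\}$. On a compact set $K\subset A$ of density points of $A$, the derivatives of the $c_k$ agree whenever they are defined. They form a $C^\infty$ Whitney field, which extends to a $C^\infty$ map $c$ by Whitney's theorem \cite{Whi34}. We conclude as before.
\end{proof}

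Fix a $C^m$ piece $(K,c)$. Given distinct $a,b\in K$, a \emph{correction on $[a,b]$} is a function $w\in L^1(\bbR,\bbR^d)$, vanishing outside $[a,b]$, such that some horizontal curve on $[a,b]$ with horizontal velocity $u+w$ agrees with $c$ at both endpoints. We consider the following two kinds of bound on a correction, the first only for finite $m$:
\begin{align}
&\|w\|_{L^1}\leq M|b-a|^m,\label{boundA}\\
&w\in C^{m-1}(\bbR,\bbR^d)\quad\text{and}\quad\|w\|_{C^k}\leq\eta.\label{boundB}
\end{align}

\begin{lemma}\label{uniform}
Fix one of these bounds, together with its parameters. Let $R$ be the set of pairs $(a,b)$ admitting a correction with that bound. Let $D$ be the set of $x\in K$ at which $R_x=\{y:(x,y)\in R\}$ has density one. Then $D$ is an increasing union of measurable sets $D_j$ such that $(a,b)\in R$ whenever $a,b\in D_j$ and $0<|b-a|\leq1/j$.
\end{lemma}

\begin{proof}
The endpoint of a horizontal curve depends continuously on the initial point, the time interval and the velocity in $L^1$, on the open set where the curve exists. Hence the admissible triples $(a,b,w)$ form a Borel subset of a Polish space. Its projection $R$ is analytic, so $R$ and its sections are Lebesgue measurable. By Fubini's theorem, $\Leb([x-r,x+r]\setminus R_x)$ is measurable in $x$. It is also continuous in $r$. Thus $D$ is measurable, as are the sets
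\[
D_j=\{x\in D:\Leb([x-r,x+r]\setminus R_x)\leq r/3\text{ for all }0<r\leq1/j\},
\]
which increase to $D$. If $a<b$ lie in $D_j$ and $b-a\leq1/j$, then some $t\in(a,b)$ lies in $R_a\cap R_b$. The sum of corresponding corrections on $[a,t]$ and $[t,b]$ is a correction on $[a,b]$. It satisfies the same bound, since the two supports have disjoint interiors and $(t-a)^m+(b-t)^m\leq(b-a)^m$.
\end{proof}

\begin{lemma}\label{fill}
Let $K'\subset K$ be compact with convex hull $J$, and let $(a_i,b_i)$ be the components of $J\setminus K'$. Suppose $w_i$ is a correction on $[a_i,b_i]$ with $\|w_i\|_{L^1}\leq C(b_i-a_i)$. Then there is a horizontal curve on $J$ which has horizontal velocity $u+\sum w_i$ and agrees with $\Gamma$ on $K'$.
\end{lemma}

\begin{proof}
Let $\sigma$ equal $c$ on $K'$ and the corrected curve on each $[a_i,b_i]$. These curves start in the compact set $c(K)\subset\Omega$, and their horizontal velocities have $L^1$ norm $O(b_i-a_i)$. So all but finitely many stay in a fixed compact neighborhood of $c(K)$, and all lie in one compact subset of $\Omega$. The functions $e_i=(\sigma-c)\mathbf{1}_{[a_i,b_i]}$ are therefore absolutely continuous with $\|e_i'\|_{L^1}=O(b_i-a_i)$. Hence $\sigma=c+\sum e_i$ is absolutely continuous, and $\sigma'=c'=X_u(\sigma)$ almost everywhere on $K'$. On each $[a_i,b_i]$ the required equation holds by construction.
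\end{proof}

\begin{proposition}\label{glue}
Suppose that for every integer $0\leq k<m$ and every $\eta>0$, the set $D$ associated with \eqref{boundB} has full measure in $K$. Then $\Gamma|_K$ has the $m$-Lusin property.
\end{proposition}

\begin{proof}
For each integer $r\geq1$, apply Lemma \ref{uniform} with $k=\min(m-1,r)$ and $\eta=1/r$ to get sets $D_j^r$. Given $\eps>0$, choose $j(r)$ with $\Leb(K\setminus D^r_{j(r)})<\eps2^{-r}$. By Lemma \ref{local}, it suffices to treat compact sets $K'\subset\bigcap_rD^r_{j(r)}$ of diameter at most $1/j(1)$.

Enumerate the gaps $(a_i,b_i)$ of $K'$, and let $r_i$ be the largest $r\leq i$ with $b_i-a_i\leq1/j(r)$. Choose a correction $w_i$ on $[a_i,b_i]$ with the bound corresponding to $r_i$. If there are infinitely many gaps, then $r_i\to\infty$. Since the gaps are disjoint, $\sum w_i$ converges in $C^k$ for every $k<m$. The curve given by Lemma \ref{fill} thus has horizontal velocity in $C^{m-1}$, so it is $C^m$.
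\end{proof}

\section{Characterization of the $C^m$ Horizontal Lusin Property}\label{sectionmain}

We can now state our first main theorem.

\begin{theorem}\label{main}
Let $\Gamma\colon E\to\Omega$ be measurable and $m\geq1$. Consider the following statements, in which $P$ denotes a horizontal polynomial at $(x,\Gamma(x))$.
\begin{enumerate}
\item $\Gamma$ has the $m$-Lusin property.
\item For almost every $x\in E$ there is $P$ with $\rho_P(y,\Gamma(y))=\oap(|y-x|^m)$.
\item For almost every $x\in E$ there is $P$ with $\rho_P(y,\Gamma(y))=\Oap(|y-x|^m)$.
\item For almost every $x\in E$ there is $P$ with $N_P(y,\Gamma(y))=\oap(|y-x|)$.
\end{enumerate}
If the structure has step two, or more generally is medium fat, then all four statements are equivalent.

In every structure $(1)\Rightarrow(2)\Leftrightarrow(3)\Rightarrow(4)$. Moreover, $(1)$ holds whenever $(2)$ or $(4)$ holds with $P$ balanced for almost every $x$.
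\end{theorem}

If $\Gamma$ is itself horizontal, it is a competitor in the definition of $\rho_P(y,\Gamma(y))$. This gives the following extension of \cite[Theorem 4.1]{CPS21}.

\begin{corollary}\label{L1}
In a medium fat structure, a horizontal curve has the $m$-Lusin property if its horizontal velocity is $m-1$ times $L^1$ differentiable almost everywhere.
\end{corollary}

\subsection{Blow-up along a Horizontal Polynomial}

Fix a horizontal polynomial $P$ at $(x,p)$. We use the notation of Section \ref{weights} and work in the coordinates $z$, so that $B_a(p)$ is the $a$th coordinate vector. For a multi-index $\beta$ put $\beta\cdot\omega=\sum_b\beta_b\omega_b$.

\begin{lemma}\label{coordinates}
If $W$ is a weighted bracket of weight $\nu$ and $\nu+\beta\cdot\omega<\omega_a$, then $\partial_z^\beta(Wz_a)(0)=0$.
\end{lemma}

\begin{proof}
Let $B^\beta=B_n^{\beta_n}\cdots B_1^{\beta_1}$. The definition of $z$ gives $\partial_z^\beta F(0)=B^\beta F(p)$ for smooth $F$. We claim that if $W_1,\dots,W_r$ are weighted brackets of total weight $\mu$, then $F\mapsto W_1\cdots W_rF(p)$ is a linear combination of the functionals $F\mapsto B^\gamma F(p)$ with $\gamma\cdot\omega\leq\mu$.

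We use induction on $r$, the case $r=0$ being trivial. Interchanging two adjacent factors changes the product by a product of $r-1$ weighted brackets of the same total weight. So we may reorder the factors freely. The leftmost factor enters only through its value at $p$. By \eqref{adapted}, it can be replaced by a combination of fields $B_a$ of no greater weight. Moving each factor in turn to the left, replacing it, and finally sorting the factors proves the claim.

Apply the claim to $B^\beta Wz_a(p)$. Each term which occurs is a multiple of $\partial_z^\gamma z_a(0)$ with $\gamma\cdot\omega<\omega_a$, and so is zero.
\end{proof}

Let $L=\max_al_a$. Call $\lambda=(h,\eps)$ \emph{admissible} if $0<\eps\leq1$ and $0<|h|\leq\eps^L$; the number $h$ may be negative. Put $\lambda^{(j,l)}=h^j\eps^l$. Considering the cases $j=0$ and $j\geq1$ separately, we see that for admissible $\lambda$
\begin{equation}\label{small}
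|\lambda^{(j,l)}|\leq\eps\qquad\text{if }(j,l)>(0,0)\text{ and }l\geq1-L.
\end{equation}
Define $\Delta_\lambda\zeta=(\lambda^{\omega_a}\zeta_a)_{a=1}^n$ and
\[
X_i^\lambda(s,\zeta)=\eps h^m\Delta_\lambda^{-1}\big((\Phi_{x+hs}^*X_i)(\Delta_\lambda\zeta)\big),\qquad 0\leq s\leq1.
\]
A curve $\sigma$ with $\sigma(x)=p$ is horizontal with horizontal velocity
\begin{equation}\label{scaledvelocity}
\bar u(t)+\eps h^{m-1}v((t-x)/h)
\end{equation}
exactly when $\zeta(s)=\Delta_\lambda^{-1}z(\Phi_{x+hs}^{-1}(\sigma(x+hs)))$ solves
\begin{equation}\label{scaled}
\zeta'=\sum_iv_i(s)X_i^\lambda(s,\zeta),\qquad\zeta(0)=0,
\end{equation}
as long as it remains in the coordinate neighborhood. Write $\mathcal{E}^\lambda(v)=\zeta(1)$.

\begin{lemma}\label{blowup}
As $\eps\to0$ with $\lambda$ admissible, $X_i^\lambda$ converges to a polynomial field $\widehat X_i(s,\zeta)$, with all derivatives, uniformly on compact sets. The endpoint $\widehat{\mathcal{E}}(v)$ of \eqref{scaled} with $\widehat X_i$ in place of $X_i^\lambda$ is defined for all $v\in L^1$ and is bounded on bounded sets. For each $M$, if $\|v\|_{L^1}\leq M$ and $\eps+\|\tilde v\|_{L^1}$ is small enough in terms of $M$, then $\mathcal{E}^\lambda(v+\tilde v)$ is defined and
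\begin{equation}\label{close}
|\mathcal{E}^\lambda(v+\tilde v)-\widehat{\mathcal{E}}(v)|\leq C_M(\eps+\|\tilde v\|_{L^1}).
\end{equation}
\end{lemma}

\begin{proof}
Expand the $a$th component of $\Phi_t^*X_i$ in powers of $(t-x,z)$. The monomial $(t-x)^kz^\beta$ contributes to $X_i^\lambda$ the term
\[
\frac{\partial_z^\beta(X_i^{(k)}z_a)(0)}{k!\,\beta!}\,\lambda^\mu s^k\zeta^\beta,\qquad\mu=(m+k,1)+\beta\cdot\omega-\omega_a.
\]
If $\mu<(0,0)$, this vanishes by Lemma \ref{coordinates}. If $\mu>(0,0)$, it is $O(\eps)$ by \eqref{small}. Stop the expansion with a remainder $\sum_{k+|\beta|=j_a}(t-x)^kz^\beta F_{k\beta}(t,z)$, where the $F_{k\beta}$ are smooth. These terms also have $\mu>(0,0)$. Thus $X_i^\lambda=\widehat X_i+O(\eps)$ on compact sets, with all derivatives, where $\widehat X_i$ consists of the terms with $\mu=(0,0)$.

The $a$th component of $\widehat X_i$ depends only on $s$ and on the $\zeta_b$ with $j_b<j_a$. The limit system can therefore be solved by successive integrations, and its solutions are bounded in terms of $\|v\|_{L^1}$. Gronwall's inequality on a slightly larger ball gives \eqref{close}.
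\end{proof}

\subsection{Construction of Smooth Corrections}

\begin{lemma}\label{model}
Suppose $P$ is balanced. There are $\tau>0$ and a map $V$ from the closed ball $\overline B(0,\tau)\subset\bbR^n$ to $C_c^\infty((0,1),\bbR^d)$, continuous in every $C^k$ norm, such that $|\widehat{\mathcal{E}}(V(\theta))-\theta|\leq\tau/4$ for all $\theta\in\overline B(0,\tau)$.
\end{lemma}

\begin{proof}
For a commutator $Y$ of length $l$, let $\widehat Y(s,\cdot)$ be the corresponding bracket of the fields $\widehat X_i(s,\cdot)$ with $s$ fixed. Put $\nu=(lm+k,l)$. Pullbacks preserve brackets, so Lemma \ref{blowup}, \eqref{adapted} and \eqref{small} give
\[
\partial_s^k\widehat Y(0,0)=\lim_{\eps\to0}\lambda^\nu\Delta_\lambda^{-1}Y^{(k)}(p)=\Pi_\nu Y^{(k)}(p),
\]
where $\Pi_\nu$ is the projection onto the coordinates of weight exactly $\nu$. Since $P$ is balanced, $B_a(p)$ is a combination of values of differentiated commutators of weight at most $\omega_a$. The projection $\Pi_{\omega_a}$ fixes $B_a(p)$ and annihilates those of smaller weight. Hence the vectors $\partial_s^k\widehat Y(0,0)$ span $\bbR^n$. So do the vectors $\widehat Y(s,0)$ with $0<s<1$, since they are polynomial in $s$.

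Choose a basis $\widehat Y_a(s_a,0)$, $1\leq a\leq n$, and let $A$ be the matrix with these columns. After perturbing and relabelling, we may assume $0<s_1<\dots<s_n<1$. Let $\ell_a$ be the length of $Y_a$. Apply Lemma \ref{commutator} to $\widehat Y_a(s_a,\cdot)$ to get controls $v^{a,\pm}$. For $\xi\in\bbR$ set $v^a_\xi=|\xi|^{1/\ell_a}v^{a,\pm}$, using the sign of $\xi$. For the fields $\widehat X_i(s_a,\cdot)$, the time one map of this control is
\[
\Psi^a_\xi(\zeta)=\zeta+\xi\widehat Y_a(s_a,\zeta)+o(|\xi|).
\]
Writing $(\xi_1,\dots,\xi_n)=A^{-1}\theta$, we obtain
\[
G(\theta):=\Psi^n_{\xi_n}\circ\dots\circ\Psi^1_{\xi_1}(0)=\theta+o(|\theta|).
\]
Fix $\tau$ with $|G(\theta)-\theta|\leq\tau/8$ on $\overline B(0,\tau)$. For small $\delta>0$ put
\[
V(\theta)(s)=\sum_{a=1}^n\delta^{-1}v^a_{\xi_a}((s-s_a)/\delta).
\]
After the substitution $s=s_a+\delta s'$, the limit system on $[s_a,s_a+\delta]$ has control $v^a_{\xi_a}$ and fields $\widehat X_i(s_a+\delta s',\cdot)$. Hence $\widehat{\mathcal{E}}\circ V\to G$ uniformly on $\overline B(0,\tau)$ as $\delta\to0$. Any sufficiently small fixed $\delta$ gives the required map.
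\end{proof}

\begin{proposition}\label{correct}
Suppose $P$ is balanced, and $u$ is continuous with $u(t)-\bar u(t)=o(|t-x|^{m-1})$. For every $\eta>0$ there is $\kappa>0$ with the following property. If $0<|y-x|<\kappa$ and $N_P(y,q)\leq\kappa|y-x|$, then there is a smooth $w$, supported in $[x,y]$ and with $\|w\|_{C^{m-1}}\leq\eta$, such that the horizontal curve with $\sigma(x)=p$ and horizontal velocity $u+w$ satisfies $\sigma(y)=q$.
\end{proposition}

\begin{proof}
Take $\tau$ and $V$ from Lemma \ref{model}, and let $M=\sup_\theta\|V(\theta)\|_{C^{m-1}}$. Fix $\eps\in(0,1)$ so small that $\eps M\leq\eta$ and that \eqref{close} applies, with right side at most $\tau/4$, whenever $\|\tilde v\|_{L^1}\leq\eps$. Put $h=y-x$, $\lambda=(h,\eps)$ and
\[
\tilde v(s)=\frac{(u-\bar u)(x+hs)}{\eps h^{m-1}},\qquad\zeta^*=\Delta_\lambda^{-1}z(\Phi_y^{-1}(q)).
\]
We have $|\zeta_a^*|\leq\kappa^{j_a}\eps^{-l_a}$. So for small $\kappa$, the pair $\lambda$ is admissible, $\|\tilde v\|_{L^1}\leq\eps$ and $|\zeta^*|\leq\tau/2$.

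The continuous map $F(\theta)=\mathcal{E}^\lambda(V(\theta)+\tilde v)$ satisfies $|F(\theta)-\theta|\leq\tau/2$. By Brouwer's theorem, $\theta\mapsto\theta-F(\theta)+\zeta^*$ has a fixed point $\theta\in\overline B(0,\tau)$, and then $F(\theta)=\zeta^*$. Set $w(t)=\eps h^{m-1}V(\theta)((t-x)/h)$. By \eqref{scaledvelocity}, the velocity $u+w$ leads to $q$. Finally, $|w^{(k)}|\leq\eps M|h|^{m-1-k}\leq\eta$ for $k\leq m-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The implication $(2)\Rightarrow(3)$ is trivial.

\smallskip
\emph{Proof that $(1)\Rightarrow(2)$.} Almost every $x\in E$ belongs to, and is a density point of, a set $\{\Gamma=\sigma\}$ with $\sigma$ a $C^m$ horizontal curve. Let $\pi P$ be the Taylor polynomial of $\pi\sigma$ of order $m$ at $x$, and use $\sigma$ as a competitor.

\smallskip
\emph{Proof that $(3)\Rightarrow(2)$.} By \eqref{rhoeuclid} and Theorem \ref{LT}, $\Gamma$ is $m$ times approximately differentiable almost everywhere. At a point $x$ as in (3), for $y$ in a set of density one, $\Gamma(y)$ is joined to $\Gamma(x)$ by a horizontal curve of length $O(|y-x|)$. Freezing the fields $X_i$ at $\Gamma(x)$ shows that $\Gamma(y)-\Gamma(x)$ is within $O(|y-x|^2)$ of their span. So the approximate derivative is horizontal. By Lemma \ref{pieces} we may work in a $C^m$ piece $(K,c)$.

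For almost every $x\in K$, the polynomial $P$ in (3) has the same derivatives as $c$ at $x$ up to order $m-1$. Thus $u-\bar u=O(|t-x|^{m-1})$, and $x$ belongs to the set $D$ associated with \eqref{boundA} for some integer $M$. By Lemma \ref{uniform}, almost all of $K$ is a countable union of compact sets $K'$ in which every pair of distinct points admits a correction satisfying \eqref{boundA}, with $M$ depending only on $K'$. Fill the gaps of $K'$ with such corrections, using Lemma \ref{fill}.

Let $x$ be a density point of $K'$, and now let $\pi P$ be the Taylor polynomial of $\pi c$ of order $m$ at $x$. For $y\in K'$ the filled curve is a competitor, so
\begin{align*}
\rho_P(y,\Gamma(y))&\leq\int_{[x,y]}|u-\bar u|+M\sum_{(a_i,b_i)\subset[x,y]}(b_i-a_i)^m\\
&\leq o(|y-x|^m)+M\,\Leb([x,y]\setminus K')^m=o(|y-x|^m).
\end{align*}

\smallskip
\emph{Proof that $(2)\Rightarrow(4)$, with the same $P$.} Let $h=y-x$, where $y\to x$ within the set of density one given by (2). Put
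\[
\eps=|h|^{1/L}+\rho_P(y,\Gamma(y))/|h|^m.
\]
Then $\eps\to0$ and $\lambda=(h,\eps)$ is eventually admissible. Some horizontal curve from $\Gamma(x)$ to $\Gamma(y)$ has velocity \eqref{scaledvelocity} with $\|v\|_{L^1}\leq1$. By Lemma \ref{blowup}, $\mathcal{E}^\lambda(v)$ stays bounded. This means
\[
|z_a(\Phi_y^{-1}(\Gamma(y)))|\leq C\eps^{l_a}|h|^{j_a}=o(|h|^{j_a}).
\]

\smallskip
\emph{Proof that $(4)\Rightarrow(1)$ in the balanced and medium fat cases.} Since $j_a\geq m$, (4) gives $\Gamma(y)-P(y)=\oap(|y-x|^m)$. Hence Lemma \ref{pieces} applies, and by Lemma \ref{local} it suffices to consider one $C^m$ piece $(K,c)$. For almost every $x\in K$, the curves $c$ and $P$ have the same derivatives at $x$ up to order $m$. So $u-\bar u=o(|t-x|^{m-1})$.

Almost every $x\in K$ with $P'(x)=0$ is a density point of $\{u=0\}$. There $u$ vanishes to order $m-1$, so $P$ is constant. By Lemma \ref{examples}, in a medium fat structure $P$ is therefore balanced for almost every $x$. In the other case this is assumed.

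Proposition \ref{correct} now shows that for every $\eta>0$ and almost every $x\in K$, the points $y\in K$ admitting a smooth correction on $[x,y]$ with $\|w\|_{C^{m-1}}\leq\eta$ have density one at $x$. Proposition \ref{glue} completes the proof. \qed

\section{Explicit Conditions in Step Two}\label{sectiontwo}

Write a step two Carnot group as $\bbG=V_1\oplus V_2$, with a fixed inner product and group law
\[
(\xi,\zeta)(\tilde\xi,\tilde\zeta)=(\xi+\tilde\xi,\ \zeta+\tilde\zeta+\tfrac12[\xi,\tilde\xi]).
\]
A curve $(\xi,\zeta)$ is horizontal when $\zeta'=\frac12[\xi,\xi']$. For a horizontal polynomial $P$ at $(x,p)$, put $Q=\pi P$ and define subspaces of $V_2$ by
\[
W_0=\{0\},\qquad W_k=[V_1,Q'(x)]+\dots+[V_1,Q^{(k)}(x)].
\]

\begin{theorem}\label{groups}
A measurable map $\Gamma\colon E\to\bbG$ has the $m$-Lusin property if and only if for almost every $x\in E$ there is a horizontal polynomial $P$ at $(x,\Gamma(x))$ such that $(\xi(y),\zeta(y))=P(y)^{-1}\Gamma(y)$ satisfies
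\begin{equation}\label{explicit}
\xi(y)=\oap(|y-x|^m),\qquad\dist(\zeta(y),W_{k-1})=\oap(|y-x|^{m+k})\quad(1\leq k\leq m).
\end{equation}
\end{theorem}

\begin{proof}
We show that \eqref{explicit} is equivalent to the estimate in Theorem \ref{main}(2). Put $h=y-x$. All limits are taken within a set of density one at $x$. Let $\sigma$ be horizontal with $\sigma(x)=P(x)$, and let $e=\pi\sigma-Q$. Differentiating in $y$ verifies that
\begin{equation}\label{area}
P(y)^{-1}\sigma(y)=\Big(e(y),\ \int_x^y[e,Q']+\tfrac12\int_x^y[e,e']\Big).
\end{equation}
Moreover,
\[
\int_x^y[e,Q']=\sum_{j=1}^m[\mu_j,Q^{(j)}(x)],\qquad\mu_j=\int_x^ye(t)\frac{(t-x)^{j-1}}{(j-1)!}\,dt.
\]
If $\|e'\|_{L^1}=o(|h|^m)$, then $e(y)=o(|h|^m)$, $\mu_j=o(|h|^{m+j})$ and $\int[e,e']=o(|h|^{2m})$. This proves that \eqref{explicit} is necessary.

Conversely, assume \eqref{explicit}. Split $\zeta(y)$ into its components in $W_k\cap W_{k-1}^\perp$, for $1\leq k<m$, and in $W_{m-1}^\perp$. These are $o(|h|^{m+k})$ and $o(|h|^{2m})$ respectively. Using fixed linear right inverses of the maps defining the $W_k$, we can write
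\[
\zeta(y)=\sum_{j=1}^{m-1}[v_j,Q^{(j)}(x)]+o(|h|^{2m}),\qquad v_j=o(|h|^{m+j}).
\]
The $m$ functionals $\chi(1)$ and $\int_0^1\chi(s)s^{j-1}\,ds/(j-1)!$, $1\leq j<m$, are linearly independent on smooth functions with $\chi(0)=0$. Let $\chi_0,\dots,\chi_{m-1}$ be a dual family, and let $\sigma$ be the horizontal curve with $\sigma(x)=P(x)$ and
\[
e(x+hs)=\xi(y)\chi_0(s)+\sum_{j=1}^{m-1}h^{-j}v_j\chi_j(s).
\]
Then $\|e'\|_{L^1}=o(|h|^m)$, $e(y)=\xi(y)$, and $\mu_j=v_j$ for $j<m$. By \eqref{area}, $\sigma(y)^{-1}\Gamma(y)$ is an element of $V_2$ of size $o(|h|^{2m})$. Now \eqref{holder} and \eqref{triangle} give $\rho_P(y,\Gamma(y))=o(|h|^m)$.
\end{proof}

In a Heisenberg group $W_1=V_2$ whenever $P'(x)\neq0$. We saw above that $P$ is constant at almost every other point. So $\Gamma$ has the $m$-Lusin property exactly when, at almost every $x$, one of the following holds:
\begin{itemize}
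\item $d_c(\Gamma(x),\Gamma(y))=\oap(|y-x|^m)$;
\item $\xi(y)=\oap(|y-x|^m)$ and $\zeta(y)=\oap(|y-x|^{m+1})$ for some $P$ with $P'(x)\neq0$.
\end{itemize}
For curves parametrized by arc length, this allows the hypothesis of \cite{CPS21} to be moved from the velocity to the position.

\begin{corollary}
Let $\Gamma$ be a Lipschitz horizontal curve in a Heisenberg group. Suppose that almost everywhere $\Gamma'\neq0$ and $\pi\Gamma$ is $m$ times $L^1$ differentiable. Then $\Gamma$ has the $m$-Lusin property.
\end{corollary}

\begin{proof}
Let $Q$ be the $L^1$ Taylor polynomial of $\pi\Gamma$ at $x$. For almost every $x$ we have $Q(x)=\pi\Gamma(x)$, $Q'(x)\neq0$ and $\xi(y)=\oap(|y-x|^m)$. Apply \eqref{area} with $\sigma=\Gamma$. Since $Q'$ and $e'$ are bounded near $x$, we get $|\zeta(y)|\leq C\int_{[x,y]}|e|=o(|y-x|^{m+1})$.
\end{proof}

The next result applies to every step two structure.

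\begin{theorem}\label{twom}
Suppose the structure has step two and $\Gamma\colon E\to\Omega$ is measurable.
\begin{enumerate}
\item If almost everywhere $\Gamma$ is $2m$ times approximately differentiable with horizontal approximate derivative, then $\Gamma$ has the $m$-Lusin property. In $\bbH^1$ the order $2m$ cannot be replaced by $2m-1$.
\item $\Gamma$ has the $\infty$-Lusin property if and only if almost everywhere it is approximately differentiable of every order with horizontal approximate derivative.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $(K,c)$ be a $C^{2m}$ piece and $x$ a density point of $K$. The function $c'-X_u(c)$ is $C^{2m-1}$ near $x$ and vanishes on $K$, so it is $o(|t-x|^{2m-1})$. By Gronwall's inequality, the horizontal curve with $\sigma(x)=c(x)$ and horizontal velocity $u$ satisfies $\sigma(y)-c(y)=o(|y-x|^{2m})$. Let $\pi P$ be the Taylor polynomial of $\pi c$ of order $m$. Then \eqref{holder} and \eqref{triangle} give $\rho_P(y,c(y))=o(|y-x|^m)$, and Theorem \ref{main} applies.

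For sharpness put $\alpha=2m-1/2$ and consider $\Gamma=(0,0,F)$ on $[0,1]$, where
\[
F(t)=\sum_{k\geq0}2^{-\alpha k}\lfloor2^kt\rfloor.
\]
Using the term with $2^{-k}\leq|y-x|<2^{1-k}$ gives $|F(y)-F(x)|\geq2^{-\alpha}|y-x|^\alpha$. The first condition in \eqref{explicit} forces $P$ to be constant, and the second then fails for $k=m$ at every $x$.

On the other hand, by the Borel--Cantelli lemma, almost every $x$ satisfies $\dist(x,2^{-k}\mathbb{Z})\geq2^{-k}/k^2$ for all large $k$. For $y$ near such an $x$, let $k$ be the first index with $\lfloor2^ky\rfloor\neq\lfloor2^kx\rfloor$. Then $|y-x|\geq2^{-k}/k^2$ and
\[
|F(y)-F(x)|\leq\sum_{j\geq k}2^{-\alpha j}2^{j-k+1}\leq C2^{-\alpha k}=o(|y-x|^{2m-1}).
\]
So almost everywhere $\Gamma$ is $2m-1$ times approximately differentiable with derivative zero.

(2) Necessity is clear. For sufficiency, take a $C^\infty$ piece $(K,c)$ from Lemma \ref{pieces}. By part (1), condition (4) of Theorem \ref{main} holds for every finite order. As in the proof of that theorem, Proposition \ref{correct} then provides, for every $k$ and $\eta$, smooth corrections with $\|w\|_{C^k}\leq\eta$ on a set of density one at almost every point of $K$. Apply Proposition \ref{glue} with $m=\infty$, followed by Lemma \ref{local}.
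\end{proof}

\section{A Pliable Group with no Higher Order Lusin Approximation}\label{sectioncounter}

We recall the definition from \cite{JS17}. A Carnot group is \emph{pliable} if the following holds for every $v\in\bbR^d$ and $\eta>0$. Consider horizontal curves $\sigma$ on $[0,1]$ which start at the identity and have continuous horizontal velocity $u$, with $u(0)=v$ and $\sup|u-v|<\eta$. Then the pairs $(\sigma(1),u(1))$ form a neighborhood of $(\exp X_v,v)$. It is proved in \cite{JS17} that step two groups are pliable, and that horizontal curves in pliable groups have the $1$-Lusin property.

\begin{theorem}\label{counter}
There are a pliable Carnot group $\bbG$ of step three and a compact set $S\subset[0,1]$ of measure $1/2$ with the following property. For every $m\geq2$ there is a $C^{m-1,1}$ horizontal curve $\Gamma\colon[0,1]\to\bbG$ such that
\[
\Leb(\{t\in S:\widetilde\Gamma(t)=\Gamma(t)\})=0
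\]
for every $C^m$ horizontal curve $\widetilde\Gamma\colon[0,1]\to\bbG$.
\end{theorem}

By Rademacher's theorem, the horizontal velocity of $\Gamma$ is $m-1$ times differentiable almost everywhere. Thus $\Gamma$ satisfies the differentiability hypothesis of Corollary \ref{L1} and conditions (2)--(4) of Theorem \ref{main}, but does not have the $m$-Lusin property.

\subsection{Construction of the Group}

On $\bbR^{16}$ use coordinates $\tau\in\bbR$, $f,g,a\in\bbR^3$ and $b,c,h\in\bbR^2$. Consider the seven vector fields
\begin{gather*}
T=\partial_\tau+\textstyle\sum_if_i\partial_{a_i}+|f|^2\partial_{h_1},\qquad F_i=\partial_{f_i},\quad G_i=\partial_{g_i}\quad(i=1,2),\\
F_3=\partial_{f_3}+f_1\partial_{b_1}+f_2\partial_{b_2}+f_1f_2\partial_{h_2},\qquad G_3=\partial_{g_3}+g_1\partial_{c_1}+g_2\partial_{c_2}+g_1g_2\partial_{h_1}.
\end{gather*}
They are homogeneous of degree one when $\tau,f,g$ have degree one, $a,b,c$ degree two, and $h$ degree three. Their brackets of length two span the same space as the seven fields
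\[
\partial_{a_i}+2f_i\partial_{h_1},\quad\partial_{b_1}+f_2\partial_{h_2},\quad\partial_{b_2}+f_1\partial_{h_2},\quad\partial_{c_1}+g_2\partial_{h_1},\quad\partial_{c_2}+g_1\partial_{h_1}.
\]
Those of length three span the same space as $\partial_{h_1},\partial_{h_2}$, and longer brackets vanish. The Lie algebra therefore has dimension $16$ and full rank at every point. By \cite[Chapter 4]{BLU07}, it is the algebra of left invariant fields of a step three Carnot group $\bbG$ on $\bbR^{16}$ with identity $0$. A curve is horizontal when
\begin{equation}\label{horizontal}
\begin{gathered}
a_i'=f_i\tau',\qquad b_i'=f_if_3',\qquad c_i'=g_ig_3',\\
h_1'=|f|^2\tau'+g_1g_2g_3',\qquad h_2'=f_1f_2f_3'.
\end{gathered}
\end{equation}

\begin{lemma}\label{bump}
There is $\phi\in C_c^\infty((0,1/2),\bbR^3)$ such that $\int\phi_1\phi_2\phi_3'=1$, $\int\phi_1\phi_2=0$ and, for $k=0,1$,
\[
\int t^k\phi_i=0\quad(i=1,2,3),\qquad\int t^k\phi_i\phi_3'=0\quad(i=1,2).
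\]
\end{lemma}

\begin{proof}
Take $\chi_1,\dots,\chi_4\in C_c^\infty(0,1/2)$ with disjoint supports and unit $L^2$ norm, each orthogonal to $1$ and $t$. Put $\phi_1=\chi_1+\chi_3+\chi_4$ and $\phi_2=\chi_2+\chi_3-\chi_4$. The nonzero function $\phi_1\phi_2$ is not a linear combination of
\[
1,\ t,\ t^2,\ \phi_1,\ t\phi_1,\ \phi_2,\ t\phi_2.
\]
Indeed, restricting such a relation to a neighborhood of $0$, then to $\{\chi_1\neq0\}$ and $\{\chi_2\neq0\}$, shows that all its coefficients vanish. Hence some $\psi\in C_c^\infty(0,1/2)$ is orthogonal to these seven functions and has $\int\phi_1\phi_2\psi=1$. Take $\phi_3(t)=\int_0^t\psi$. Its two moments vanish by integration by parts.
\end{proof}

\begin{proposition}
The group $\bbG$ is pliable.
\end{proposition}

\begin{proof}
Fix $v=(v_\tau,v_f,v_g)$ and $\eta>0$. On $[0,1/2]$ consider the horizontal curve from $0$ with
\[
\tau=tv_\tau,\qquad f=tv_f+\alpha\phi,\qquad g=tv_g+\beta\phi.
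\]
Expand the integrals of \eqref{horizontal} using Lemma \ref{bump}, noting that $\int t\phi_3'=\int t^2\phi_3'=0$. At time $1/2$, the horizontal velocity and all coordinates except $h$ are independent of $(\alpha,\beta)$. The coordinate $h$ differs from its value for $\alpha=\beta=0$ by
\[
\big(v_\tau\alpha^2\|\phi\|_{L^2}^2+\beta^3,\ \alpha^3\big).
\]
This defines a homeomorphism of $\bbR^2$ fixing $0$. So perturbations of the velocity of size less than $\eta$ can shift $h$ by any vector in some ball $B(0,2r)$.

Forgetting $h$ gives a step two quotient of $\bbG$, which is pliable. By translation and dilation we may apply this on $[1/2,1]$. For any $\eta'\in(0,\eta)$, continuous perturbations of size less than $\eta'$ which vanish at $1/2$ produce all nearby values of the final velocity and of the first fourteen coordinates. The right sides of \eqref{horizontal} do not involve $h$. Hence the additional shift in $h$ is independent of $(\alpha,\beta)$, and it lies in $B(0,r)$ if $\eta'$ is small. Choosing $(\alpha,\beta)$ afterwards makes the total shift equal to any prescribed vector in $B(0,r)$.
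\end{proof}

\subsection{Construction of the Horizontal Curve}

Start with $[0,1]$ at stage $0$. At stage $k$ we have $2^k$ closed intervals of length $\ell_k$. From each we remove the concentric open interval of length $\delta_k=\ell_k/(k+2)^2$, which we call a gap of stage $k$. Let $S$ be the set which remains. Then
\[
\Leb(S)=\prod_{j\geq2}(1-j^{-2})=1/2,\qquad\ell_k\leq2^{-k},\qquad\delta_{k+1}\leq\delta_k/2.
\]
Fix $m\geq2$. Put $\tau(t)=t$ and $g=0$. Put $f=0$ on $S$, and on each gap $(t_*,t_*+\delta_k)$ of stage $k$ put
\[
f(t)=\delta_k^m\phi((t-t_*)/\delta_k).
\]
These bumps have disjoint supports, $C^{m-1}$ norms tending to zero, and uniformly bounded derivatives of order $m$. Hence $f\in C^{m-1,1}$. Integrating \eqref{horizontal} from $0$ gives a $C^{m-1,1}$ horizontal curve $\Gamma$.

Across a gap of stage $k$, the coordinate $h_1$ increases by $\|\phi\|_{L^2}^2\delta_k^{2m+1}$ and $h_2$ increases by $\delta_k^{3m}$. Both have derivative zero on $S$. Suppose $x<y$ are points of $S$ in the same interval of stage $k$, on opposite sides of its central gap. That interval contains $2^{j-k}$ gaps of stage $j\geq k$, so
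\begin{equation}\label{increments}
h_1(y)-h_1(x)\leq C\sum_{j\geq k}2^{j-k}\delta_j^{2m+1}\leq C\delta_k^{2m+1},\qquad h_2(y)-h_2(x)\geq\delta_k^{3m}.
\end{equation}

\subsection{Failure of $C^m$ Approximation}

We need an elementary interpolation inequality. If $F\in C^m(J,\bbR^3)$ on a compact interval $J$ and $0<r\leq\Leb(J)$, then
\begin{equation}\label{interpolation}
\sup_J|F'|\leq C_m\Big(r^{-3/2}\|F\|_{L^2(J)}+r^{m-1}\sup_J|F^{(m)}|\Big).
\end{equation}
To see this, restrict to a subinterval of length $r$ and write $F=Q+R$, where $Q$ is a Taylor polynomial of order $m-1$. Then $|R|+r|R'|\leq2r^m\sup_J|F^{(m)}|$. On the subinterval we also have $\sup|Q'|\leq C_mr^{-3/2}\|Q\|_{L^2}$, by scaling and equivalence of norms on polynomials. These two estimates give \eqref{interpolation}.

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose a $C^m$ horizontal curve $\widetilde\Gamma$ agrees with $\Gamma$ on a set $A\subset S$ of positive measure. Denote its coordinates with tildes, and let $t_0\in A$ be a density point of $A$. The functions $\tilde\tau-t$, $\tilde f$ and $\tilde g$ vanish on $A$, so their derivatives up to order $m$ vanish at $t_0$. Let $I_k$ be the interval of stage $k$ containing $t_0$. Then
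\[
\eps_k:=\sup_{I_k}\big(|\tilde f^{(m)}|+|\tilde g^{(m)}|\big)\to0.
\]
For large $k$, on $I_k$ we have $\tilde\tau'\geq1/2$, $|\tilde g|\leq\eps_k\ell_k^m$ and $|\tilde g'|\leq\eps_k\ell_k^{m-1}$. Also, $A$ contains a point $x$ in the first quarter of $I_k$ and a point $y$ in the last quarter. Since $\widetilde\Gamma=\Gamma$ at $x$ and $y$, \eqref{horizontal} and \eqref{increments} give
\begin{equation}\label{Ltwo}
\int_x^y|\tilde f|^2\leq C\delta_k^{2m+1}+2\eps_k^3\ell_k^{3m}\leq C\delta_k^{2m+1}.
\end{equation}
The last step uses $m\geq2$, which ensures that $\ell_k^{3m}/\delta_k^{2m+1}=\ell_k^{m-1}(k+2)^{4m+2}\to0$.

Fix $\Lambda>1$. For large $k$ we have $\Lambda\delta_k\leq\ell_k/2\leq y-x$. Applying \eqref{interpolation} with $r=\Lambda\delta_k$, and then \eqref{Ltwo}, gives
\[
\sup_{[x,y]}|\tilde f'|\leq C\delta_k^{m-1}\big(\Lambda^{-3/2}+\Lambda^{m-1}\eps_k\big),
\]
with $C$ independent of $k$ and $\Lambda$. Using \eqref{increments} and \eqref{Ltwo} again,
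\[
\delta_k^{3m}\leq h_2(y)-h_2(x)=\int_x^y\tilde f_1\tilde f_2\tilde f_3'\leq C\delta_k^{3m}\big(\Lambda^{-3/2}+\Lambda^{m-1}\eps_k\big).
\]
Letting $k\to\infty$ gives $1\leq C\Lambda^{-3/2}$, which is false for large $\Lambda$.
\end{proof}

\begin{remark}\label{strict}
The set $S$ also shows that the hypothesis of \cite{CPS21} is not necessary. Let $F=\dist(\cdot,S)$. The horizontal curve $(F,0,0)$ in $\bbH^1$ has the $\infty$-Lusin property by Lemma \ref{local}. At a density point of $S$, an $L^1$ Taylor polynomial of $F'$ would have to be zero. However, the average of $|F'|$ over an interval of stage $k$ is at least $(k+2)^{-2}$, which is not $o(\ell_k)$. So $F'$ fails to be once $L^1$ differentiable at almost every point of $S$.
\end{remark}

\end{document}
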